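\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\A}{{\alpha}}
\newcommand{\B}{{\beta}}
\newcommand{\g}{{\gamma}}
\newcommand{\D}{{\delta}}
\newcommand{\C}{{\mathbb C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[On the smooth points of $T$-stable varieties]{On the Carrell--Kuttler Criterion for the Smooth Points of $T$-stable Varieties in $G/P$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an irreducible subvariety of a flag variety $G/P$ which is stable under a maximal torus $T$. For $G$ without $G_2$ factors, Carrell and Kuttler characterized the nonsingular $T$-fixed points of $X$, thereby extending Peterson's $ADE$ Theorem on Schubert varieties. Their proof rests on purity of the branch locus and on a classification of $T$-stable surfaces. We give a short proof which uses neither. It consists in inspecting one fibre of a linear projection and lifting one line through that projection. The result is also sharper: where they require two good $T$-curves or a Cohen--Macaulay hypothesis, a single good $T$-curve is enough.
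\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $T\subset B\subset P$ be a maximal torus, a Borel subgroup and a parabolic subgroup of a semi-simple group $G$ over an algebraically closed field $k$. For $k=\C$, rational smoothness and smoothness agree at every point of a Schubert variety when $G$ has type $A$, by Deodhar \cite{deod}, and more generally when $G$ is simply laced, by Peterson's $ADE$ Theorem. Carrell and Kuttler \cite{ck} derived this from a description of the nonsingular $T$-fixed points of any irreducible $T$-stable subvariety of $G/P$. Our aim is to give an elementary proof of their description.

We keep the notation of \cite{ck}, whose results we cite by their numbers in the arXiv version. Throughout, $X\subset G/P$ is closed, irreducible, $T$-stable and of positive dimension, and $x\in X^T$. A {\em $T$-curve} is a closed irreducible $T$-stable curve, and $E(X,x)$ is the set of $T$-curves in $X$ through $x$. The tangent lines of these curves at $x$ span a subspace $TE(X,x)$ of $T_x(X)$, which lies in the span $\Theta_x(X)$ of the reduced tangent cone. As we recall in \S\ref{prelim},
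\begin{equation}\label{ineq}
\dim X\le |E(X,x)|=\dim TE(X,x)\le \dim\Theta_x(X).
\end{equation}
A curve $C\in E(X,x)$ is {\em good} if it meets the nonsingular locus of $X$. In that case the {\em Peterson translate} $\tau_C(X,x)$ is the limit of $T_z(X)$ as $z$ tends to $x$ along $C$. Its dimension is $\dim X$. Finally, $C$ is {\em long} or {\em short} if the weight of $T_x(C)$ is a long or a short root, where all roots of a simply laced factor count as short. The main result is

\begin{theorem}\label{MAIN}
Let $G$ be without $G_2$ factors. Then $X$ is nonsingular at $x$ if and only if $E(X,x)$ contains a good curve and $\dim\Theta_x(X)=\dim X$. If $E(X,x)$ contains a short good curve, then $X$ is nonsingular at $x$ if and only if $|E(X,x)|=\dim X$.
\end{theorem}

As in \cite{ck}, it is the combination of two statements.

\begin{theorem}\label{ONE}
For arbitrary $G$, the point $x$ is nonsingular in $X$ if and only if $\tau_C(X,x)=TE(X,x)$ for some good $C\in E(X,x)$.
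\end{theorem}

\begin{theorem}\label{TAU}
Let $G$ be without $G_2$ factors, and let $C\in E(X,x)$ be good. Then $\tau_C(X,x)$ lies in $\Theta_x(X)$, and it lies in $TE(X,x)$ when $C$ is short.
\end{theorem}

The conditions in Theorems \ref{MAIN} and \ref{ONE} are clearly necessary. At a nonsingular point, (\ref{ineq}) is a chain of equalities, and each of the $\dim X$ curves $C\in E(X,x)$ is good, with $\tau_C(X,x)=T_x(X)=TE(X,x)$. Conversely, under either condition of Theorem \ref{MAIN}, Theorem \ref{TAU} and (\ref{ineq}) give a good $C$ with $\tau_C(X,x)\subset TE(X,x)$, and both spaces have dimension $\dim X$. So Theorem \ref{MAIN} follows from the other two.

Theorem \ref{TAU} is \cite[Theorem 1.5]{ck}. Theorems \ref{MAIN} and \ref{ONE} contain \cite[Theorems 7.5 and 1.4]{ck}, which call for two good curves. To our knowledge, one curve was known to suffice only for Cohen--Macaulay $X$ (see \cite[Proposition 7.8]{ck} and \cite[Theorem 1.1]{ck2}).

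To pass to rational smoothness we quote, as Carrell and Kuttler do, a theorem of Brion \cite{bri}: {\em if $k=\C$ and $X$ is rationally smooth at $x$, then $|E(X,x)|=\dim X$.} For Schubert varieties this goes back to Carrell and Peterson \cite{cp}. It is not used in the three theorems above. Together with Theorem \ref{MAIN} it gives

\begin{corollary}\label{RS}
Let $k=\C$ and let $G$ be simply laced. Then $x$ is a nonsingular point of $X$ if and only if it is a rationally smooth point and lies on a good $T$-curve.
\end{corollary}

Let us compare our proofs with the earlier ones. Carrell and Kuttler project a neighborhood of $x$ onto $TE(X,x)$. They use two good curves to show that this finite map is unramified in codimension one, and then apply the Zariski--Nagata Theorem to the normalization. We use the same projection, but observe that its fibre over a general point of a $T$-curve is a single point. If it is unramified there, it has degree one. The use of such finite maps together with fixed points of codimension one subtori is familiar from Brion's smoothness criteria \cite[\S 5]{bri98}, \cite{bri}.

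For Theorem \ref{TAU}, they lift lines through the Peterson map, reduce to $T$-stable surfaces, and classify these surfaces with the help of \cite{car-kur} (see \cite[Proposition 3.1 and \S 6]{ck}). We borrow from their Lemma 6.1 the idea of sweeping out a surface from a curve stable under a subtorus. The new point is that the inverse function theorem provides such a curve as a polynomial of degree at most two, from which the theorem can be read off.

For Schubert varieties there are further proofs of the $ADE$ Theorem. Dyer's \cite{dyer}, which we know only through the account in \cite{jw}, analyses equivariant multiplicities. That of Juteau and Williamson \cite{jw} uses Kumar's criterion and parity sheaves. Richmond and Slofstra \cite{rs} treat globally rationally smooth Schubert varieties by means of fibre bundle decompositions. These arguments do not cover arbitrary $T$-stable subvarieties.

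The paper is organized as follows. After the standard preliminaries of \S\ref{prelim}, we prove Theorem \ref{ONE} in \S\ref{SC} and Theorem \ref{TAU} in \S\ref{tancone}. This completes the proof of the main result. In \S\ref{SV} we deduce Peterson's theorems, without using that Schubert varieties are normal or Cohen--Macaulay. The last section comments on the hypotheses.

\section{Preliminaries on $T$-varieties}\label{prelim}

The translate of the big cell of $G/P$ centered at $x$ is a product of root subgroups. It is therefore $T$-isomorphic to a $T$-module
$$V=\bigoplus_{\B\in\Omega}ke_\B ,$$
with $x$ corresponding to $0$. Here $e_\B$ has weight $\B$, and $\Omega$ is a set of roots in an open half space. In particular, {\em no two elements of $\Omega$ are proportional}. Every $T$-stable subspace of $V$ is a sum of coordinate axes $ke_\B$, and the {\em projection} onto it will mean the coordinate projection. We put $Y=X\cap V$ and regard all tangent spaces of $Y$ as subspaces of $V$.

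The first lemma is well known (cf.\ \cite{cp} and \cite[\S 2]{ck}).

\begin{lemma}\label{FIN}
The elements of $E(X,x)$ are the closures of the coordinate axes contained in $Y$, and the projection $Y\to TE(X,x)$ is finite. Hence {\rm (\ref{ineq})} holds.
\end{lemma}

\begin{proof}
A closed $T$-stable subset of $V$ containing a vector $v\ne0$ contains an axis. Indeed, the weights occurring in $v$ generate a pointed cone. Choose one of them, $\g$, on an edge of this cone, and a one parameter subgroup $\lambda$ of $T$ which is zero on $\g$ and positive on the others. Then $\lim_{t\to0}\lambda(t)v$ is a nonzero multiple of $e_\g$, and its orbit is dense in $ke_\g$.

This gives the first assertion. It also shows that the fibre of the projection over $0$, which contains no axis, is $\{0\}$. Now grade $k[Y]$ by a one parameter subgroup which is positive on $\Omega$. By the graded Nakayama Lemma, $k[Y]$ is a finite module over $k[TE(X,x)]$.
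\end{proof}

From now until the end of \S\ref{tancone}, we fix a good $C\in E(X,x)$, with $C\cap V=ke_\A$. The points $ae_\A$, $a\neq0$, form one $T$-orbit, so $Y$ is nonsingular at all of them. The map $a\mapsto T_{ae_\A}(Y)$ extends to a morphism from ${\mathbb A}^1$ to the Grassmannian of $V$, whose value at $0$ is $\tau=\tau_C(X,x)$. Thus $\tau$ is $T$-stable and contains $e_\A$. Let $p:V\to\tau$ be the projection. Let $S$ be the largest subtorus of $\ker\A$, so that a character of $T$ is trivial on $S$ exactly when it is a rational multiple of $\A$.

\begin{lemma}\label{GRAPH}
For every $a\ne0$, $p$ maps $T_{ae_\A}(Y)$ isomorphically onto $\tau$. The inverse $\sigma_a:\tau\to V$ depends polynomially on $a$, and its value $\sigma_0$ at $a=0$ is the inclusion.
\end{lemma}

\begin{proof}
The subspaces complementary to $\ker p$ form a standard affine chart of the Grassmannian, namely the space of linear sections of $p$. This chart is open and contains $\tau$, so it contains $T_{ae_\A}(Y)$ for some $a\ne0$. Being $T$-stable, it contains them all.
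\end{proof}

\section{A Criterion For Smoothness}\label{SC}

In this section $G$ is arbitrary. We show that if $\tau=TE(X,x)$, then $p:Y\to\tau$ is an isomorphism.

\begin{proof}[Proof of Theorem \ref{ONE}]
By Lemma \ref{FIN}, $p:Y\to\tau$ is finite. As $\dim Y=\dim\tau$, it is surjective, so $k[\tau]\subset k[Y]$ is a finite extension of domains.

Consider the fibre over $e_\A$. It is a finite set stable under the connected group $S$, so it lies in $V^S=ke_\A$. Since $p$ is the identity on this line, the fibre has $e_\A$ as its only point. It is reduced, because its tangent space $T_{e_\A}(Y)\cap\ker p$ is zero by Lemma \ref{GRAPH}.

In other words $k[Y]/{\mathfrak m}k[Y]=k$, where ${\mathfrak m}\subset k[\tau]$ is the ideal of $e_\A$. Nakayama's Lemma gives $k[Y]\subset k[\tau]_{\mathfrak m}$. Since the polynomial ring $k[\tau]$ is integrally closed, $k[Y]=k[\tau]$.
\end{proof}

\section{Peterson Translates And The Tangent Cone}\label{tancone}

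In this section $G$ has no $G_2$ factors. This assumption enters only through the following fact about roots.

\begin{lemma}\label{ROOT}
Let $\g\neq\pm\A$ and $\B=m\g+n\A$ be roots, where $m$ is an integer, $m\ge2$ and $n\in{\mathbb Q}$. Then $\A$ is long, $m=2$ and $n=\pm1$.
\end{lemma}

\begin{proof}
The roots in the plane of $\A$ and $\g$ form a root system of rank two other than $G_2$. Choose a basis $\{\A,\D\}$ of it with $\D$ on the same side of the line ${\mathbb R}\A$ as $\g$. Then the coefficient of $\D$ in $\B$ is at least $2$. This happens only in type $B_2$ with $\A$ long, where the positive roots are $\A$, $\D$, $\D+\A$ and $2\D+\A$. So $\B=2\D+\A$, and $\g$ is $\D$ or $\D+\A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TAU}]
Since $e_\A\in TE(X,x)$, it suffices to consider a basis vector $e_\g\in\tau$ with $\g\ne\A$. The variety $Y$ is nonsingular at $e_\A$, and by Lemma \ref{GRAPH} the differential of $p:Y\to\tau$ is bijective there. By the formal inverse function theorem, there is a unique formal curve
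$$\varphi(b)=e_\A+bv_1+b^2v_2+\cdots\qquad(v_m\in V)$$
in $Y$ such that $p(\varphi(b))=e_\A+be_\g$.

For $s\in S$, uniqueness gives $s\varphi(b)=\varphi(\g(s)b)$, that is, $sv_m=\g(s)^mv_m$. So every weight occurring in $v_m$ has the form $m\g+n\A$ with $n\in{\mathbb Q}$. By Lemma \ref{ROOT}, $v_m=0$ for $m\ge3$, and
$$v_2=v_-+v_+,$$
where $v_\pm$ is zero or has weight $2\g\pm\A$. Moreover $v_2=0$ if $C$ is short. In particular $\varphi$ is a polynomial map ${\mathbb A}^1\to Y$.

Given $a\ne0$, choose $t\in T$ with $\A(t)=a$ and $\g(t)=1$, as we may since $\A$ and $\g$ are independent. The vector $tv_1$ is tangent to $Y$ at $ae_\A$ and projects to $e_\g$, so it equals $\sigma_a(e_\g)$. Hence
\begin{equation}\label{surf}
t\varphi(b)=ae_\A+b\,\sigma_a(e_\g)+b^2(a^{-1}v_-+av_+)\ \in\ Y
\end{equation}
for all $a\ne0$ and all $b\in k$.

If $C$ is short, the last term is absent. Letting $a\to0$ and using Lemma \ref{GRAPH}, we get $be_\g\in Y$ for all $b$. Thus $e_\g\in TE(X,x)$.

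In general, put $b=a$. Then (\ref{surf}) becomes a polynomial curve in $Y$ which passes through $0$ at $a=0$ with velocity $e_\A+e_\g+v_-$. This vector therefore lies in the reduced tangent cone. As $\Theta_x(X)$ is $T$-stable and the weights $\A$, $\g$ and $2\g-\A$ are distinct, $e_\g\in\Theta_x(X)$.
\end{proof}

The proof of Theorem \ref{MAIN} is now complete. Although we did not need it, the two inclusions of Theorem \ref{TAU} are the same when $G$ is simply laced. This is \cite[Theorem 1.8]{ck}, and the comparison of weights made there can be shortened as follows.

\begin{proposition}
If $G$ is simply laced, then $\Theta_x(X)=TE(X,x)$.
\end{proposition}

\begin{proof}
Give all roots length $1$, and let $\xi_\B$ be the coordinates on $V$. Suppose $e_\g\notin TE(X,x)$. Then $e_\g\notin Y$, so some $T$-eigenvector $f$ in the ideal of $Y$ contains a monomial $\xi_\g^N$, with $N\geq 1$. Any other monomial $\xi_{\B_1}\cdots\xi_{\B_r}$ of $f$ has $\B_1+\dots+\B_r=N\g$, so $r>N$ by the strict triangle inequality. Thus the lowest form of $f$ is a nonzero multiple of $\xi_\g^N$, and $\xi_\g$ vanishes on $\Theta_x(X)$.
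\end{proof}

\section{Singular Loci Of Schubert Varieties}\label{SV}

Now let $X$ be a Schubert variety, that is, the closure of a $B$-orbit in $G/P$. For $x,y\in X^T$, write $x\le y$ if $x\in\overline{By}$. Each irreducible component of the singular locus of $X$ is $B$-stable, so it equals $\overline{Bx}$ for some $x\in X^T$. Following \cite{ck2}, we call such an $x$ a {\em maximal singularity}.

\begin{lemma}\label{GOOD}
If $x$ is a maximal singularity, then every curve in $E(X,x)$ is good or lies in $\overline{Bx}$, and at least one is good.
\end{lemma}

\begin{proof}
A component of the singular locus which contains $x$ contains $\overline{Bx}$, hence equals it. This proves the first claim. Since $\overline{Bx}$ is nonsingular at $x$, it contains at most $\dim Bx<\dim X$ of the $T$-curves through $x$. Now use (\ref{ineq}).
\end{proof}

Parts (1) and (3) of the next result are due to Peterson, and part (2) to Carrell and Kuttler (see \cite[\S 1]{ck}).

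\begin{corollary}
Let $X$ be a Schubert variety in $G/P$.
\begin{itemize}
\item[\rm{(1)}] If $k=\C$ and $G$ is simply laced, then the smooth and rationally smooth loci of $X$ coincide.
\item[\rm{(2)}] If $G$ has no $G_2$ factors, then $X$ is nonsingular at $x\in X^T$ exactly when $\dim\Theta_y(X)=\dim X$ for all $y\ge x$ in $X^T$.
\item[\rm{(3)}] Let $G$ be arbitrary. If all $y>x$ in $X^T$ are nonsingular points, and $\tau_C(X,x)$ is the same for all good $C\in E(X,x)$, then $x$ is a nonsingular point.
\end{itemize}
\end{corollary}

\begin{proof}
(1) The rationally smooth locus is open and $B$-stable. If it contained a singular point, it would contain a maximal singularity, contrary to Lemma \ref{GOOD} and Corollary \ref{RS}.

(2) If $x$ is nonsingular, so is every $y\ge x$. If $x$ is singular, there is a maximal singularity $y\ge x$, and $\dim\Theta_y(X)\neq\dim X$ by Lemma \ref{GOOD} and Theorem \ref{MAIN}.

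(3) Otherwise $x$ is a maximal singularity, so good curves exist. Their common translate $\tau$ contains the tangent line of each of them. The vector fields coming from $\mathrm{Lie}(B)$ are tangent to $X$ everywhere, so their values at $x$ lie in the limit $\tau$. These values span $T_x(Bx)$. Hence $TE(X,x)\subset\tau$ by Lemma \ref{GOOD}. Equality holds by (\ref{ineq}), which contradicts Theorem \ref{ONE}.
\end{proof}

\section{Two Remarks}\label{REM}

First, the restriction on $G$ in Theorem \ref{TAU} cannot be dropped, as \cite[Remark 7.4]{ck} shows.

Second, the proof of Theorem \ref{ONE} works for any closed irreducible $T$-stable subvariety of a $T$-module whose weights, listed with multiplicity, lie in an open half space and are pairwise non-proportional. On the way to their main theorem, Carrell and Kuttler prove a criterion for arbitrary attractive fixed points, in which all but $\dim X-2$ of the $T$-curves must be good \cite[Theorem 5.2]{ck}. We have bypassed that criterion and do not reprove it. In that generality one curve is not enough.

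For example, let a two dimensional torus with independent characters $\A,\B$ act on $k^4$ with weights $\A$, $2\A$, $\B$ and $4\A-\B$ on the $u$, $y$, $v$ and $w$ axes. The hypersurface
$$y(y-u^2)=vw$$
is irreducible, and $0$ is an attractive singular point of it. Its $T$-curves are the $u$, $v$ and $w$ axes and the parabola $y=u^2$, $v=w=0$. Their tangent lines span the hyperplane $y=0$, which is also the Peterson translate along the $u$-axis. The argument of \S\ref{SC} breaks down because each nonzero point of that axis has two preimages under the projection.

\end{document}
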